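\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools, enumerate, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The tameness dichotomy for regular sets of reals]{A short proof of the tameness dichotomy\\ for regular subsets of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subseteq[0,1]^d$ be recognized in base $r$ by a B\"uchi automaton, and suppose that the closures of its coordinate projections have Hausdorff dimension less than $1$. Bell and Block Gorman showed that d-minimality, NIP and NTP$_2$ for $(\R,<,+,0,1,A)$ are each equivalent to sparsity of $A$, and to the vanishing of these dimensions. We give a short proof that uses only textbook facts. We also prove a corrected form of their interdefinability theorem for sparse sets.
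\end{abstract}
\maketitle

\section{Introduction}

This paper is about the real ordered additive group expanded by a set that an automaton recognizes. Bell and Block Gorman \cite{BBG23} found that, for such expansions, several notions of tameness are governed by one counting condition on the automaton. Our purpose is to give a direct proof of their result.

Fix an integer $r>1$ and put $\Sigma=\{0,\ldots,r-1\}^d$. An infinite word $w=w_1w_2\cdots$ over $\Sigma$ represents the point $\nu(w)=\sum_{j\ge1}w_jr^{-j}$ of $[0,1]^d$.

\begin{defn}
A set $A\subseteq[0,1]^d$ is \emph{$r$-regular} if $A=\nu(L)$, where $L$ is the language of a B\"uchi automaton over $\Sigma$. The language $L$ is \emph{sparse} if its words have only polynomially many prefixes of length $n$, and $A$ is \emph{$r$-sparse} if $L$ can be chosen sparse.
\end{defn}

Write $\pi_i$ for the $i$-th coordinate projection and $d_H$ for Hausdorff dimension. With $0\in\N$, set
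\[
\calR_A=(\R,<,+,0,1,A),\qquad \calR_{r,\ell}=(\R,<,+,0,1,r^{-\ell\N}).
\]
There are three theorems in the introduction of \cite{BBG23}. The first identifies the structures that sparse sets generate.

\begin{theoremA}[Theorem \ref{thm:inter}]\label{A}
Let $A\subseteq[0,1]^d$ be infinite and $r$-sparse, and let $\rho$ be the least integer $>1$ of which $r$ is a power. Then, for some $\ell\ge1$, the structures $\calR_A$ and $\calR_{\rho,\ell}$ have the same $\emptyset$-definable sets.
\end{theoremA}

The statement in \cite{BBG23} has $r$ in place of $\rho$ and omits the word ``infinite''. Both changes are necessary (Remark \ref{rmk:sharp}). The second theorem describes what happens in positive dimension.

\begin{theoremA}[Theorem \ref{thm:cantor}]\label{B}
If $A\subseteq[0,1]^d$ is $r$-regular and $0<d_H(\overline{\pi_i(A)})<1$ for some $i$, then $\calR_A$ defines a Cantor subset of $\R$.
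\end{theoremA}

The third is the main theorem.

\begin{theoremA}[Corollary \ref{cor:main}]\label{C}
Let $A\subseteq[0,1]^d$ be $r$-regular, with $d_H(\overline{\pi_i(A)})<1$ for every $i$. The following are equivalent:
\begin{enumerate}
\item $A$ is $r$-sparse;
\item $d_H(\overline{\pi_i(A)})=0$ for every $i$;
\item $\calR_A$ is d-minimal;
\item $\calR_A$ has NIP;
\item $\calR_A$ has NTP$_2$.
\end{enumerate}
\end{theoremA}

The original proof uses B\"uchi's decomposition of $\omega$-languages, the description of sparse languages in \cite{BM19}, a dimension theorem from \cite{BGS23}, and an analysis of the points near which $A$ is countable. It also imports three model-theoretic theorems. The first two say that the real field with a predicate for the powers of two is d-minimal \cite{vdD85,Mil05} and has NIP \cite{GH11}. The third says that a Cantor set defines the monadic second order structure of one successor \cite{HW18}. We use none of these results. The simplification comes from three observations.
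\begin{itemize}
\item A regular set has only finitely many $r$-adic magnifications. By the pigeonhole principle, some finite Cantor--Bendixson derivative of its closure has no isolated points.
\item In a Cantor set, short intervals placed next to the long gaps form a TP$_2$ array.
\item Let $y_0$ be the element of a finite set nearest to $x$. For every $y$ in the set, $|x-y|$ is within a factor $2$ of $|x-y_0|$ or of $|y_0-y|$. This separates $x$ from $y$, and gives NIP by counting.
\end{itemize}

Several ideas are borrowed. The plan of passing to powers of $r$ in one case, and to a Cantor--Bendixson derivative in the other, is that of \cite{BBG23}. The loop argument of Section \ref{sec:prelim} is classical for finite words \cite{SYZS92}. Lemma \ref{lem:qe} is the linear case of an argument of van den Dries \cite{vdD85}, and Proposition \ref{prop:dmin} is the usual deduction from it; compare \cite{Mil05,MT06} and \cite[\S3]{BBG23}. The induction in Proposition \ref{prop:nip} is on the same quantity as in \cite{GH11}, but replaces indiscernible sequences by the nearest-parameter device familiar from counting types in valued fields (see \cite{ADHMS16}). Finiteness of the set of magnifications is the finite kernel property of \cite{AB11,CLR15}, and finiteness of Cantor--Bendixson rank is known for automatic trees \cite{KRS05}. Lemma \ref{lem:tp2} follows from \cite[Theorem B]{HW18}, and also from the much more general results of And\'ujar Guerrero \cite{AG26}. Our direct proof filters gaps by length, as in \cite{HW18}, and thickens discrete sets, as in \cite{DG17}.

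Sections \ref{sec:prelim}--\ref{sec:dich} contain the whole proof of Theorems \ref{B} and \ref{C}. Theorem \ref{A} is not needed for them, and is proved in Section \ref{sec:inter}.

\subsection{Background on automata.}
A \emph{B\"uchi automaton} is a finite directed graph with edges labelled by $\Sigma$, together with an initial vertex and a set of accepting vertices. The vertices are called \emph{states}, and $Q$ denotes the set of states. We do not assume determinism. An \emph{accepting run} is an infinite path from the initial state that visits an accepting state infinitely often. The \emph{language} of the automaton is the set of labels of accepting runs. When the language is nonempty, we delete the states that lie on no accepting run. Then every finite path from the initial state extends to an accepting run. A \emph{loop} at $q$ is any finite path from $q$ to $q$. For a finite word $v$, we write $|v|$ for its length, $v^*$ for $\{v^n:n\in\N\}$, and $v^\omega$ for $vvv\cdots$.

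\subsection{Background on model theory.}
An expansion of $(\R,<)$ is \emph{d-minimal} if for each definable family of subsets of $\R$ there is $N$ such that every member has interior or is a union of $N$ discrete sets.

For a formula $\varphi(x;y)$ in tuples $x$ and $y$, let $\tau_\varphi(n)$ be the largest number of \emph{traces} $\{y\in Y:\varphi(x;y)\}$ obtained on an $n$-element set $Y$ as $x$ varies. A structure has \emph{NIP} if no formula has $\tau_\varphi(n)=2^n$ for all $n$. It has \emph{TP$_2$} if some definable family contains, for all $m$ and $n$, an $m\times n$ array of sets with two properties: the sets in each row are pairwise disjoint, and any choice of one set from each row has a common point. Otherwise it has \emph{NTP$_2$}. NIP implies NTP$_2$, since the first column of such an array realizes all membership patterns. See \cite{Sim15} for these notions.

We use the standard embedding test \cite[Proposition 4.3.28]{Mar02}. A theory in a language with a constant eliminates quantifiers provided that, for all models $M$ and $N$ with $N$ being $|M|^+$-saturated, every embedding of a substructure of $M$ into $N$ extends to $M$.

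\subsection{Background on subsets of the line.}
A \emph{Cantor set} is a nonempty compact set with no isolated points and no interior. A \emph{gap} of a compact subset of $\R$ is a bounded component of its complement. We write $X^{(k)}$ for the result of deleting the isolated points of $X$, $k$ times in succession. Discrete subsets of $\R$ are countable, countable sets have dimension $0$, and intervals have dimension $1$. If $f$ is H\"older of exponent $\gamma$ on $X$, then $d_H(f(X))\le d_H(X)/\gamma$ \cite[Proposition 2.3]{Fal03}.

\section{Preliminaries on sparse sets}\label{sec:prelim}

\begin{defn}
For an integer $b>1$, a \emph{$b$-chain} is a set of the form
\[
\{c_0+c_1x_1+\cdots+c_kx_k:\ x_1,\ldots,x_k\in b^{-\N},\ x_1\ge\cdots\ge x_k\},
\]
where $k\ge0$ and $c_0,\ldots,c_k\in\Q^d$.
\end{defn}

A $b$-chain is $\emptyset$-definable in $\calR_{b,1}$. It lies in a compact subset of $\Q^d$, obtained by letting the $x_j$ range over $b^{-\N}\cup\{0\}$.

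\begin{prop}\label{prop:loops}
Let $A\subseteq[0,1]^d$ be $r$-regular.
\begin{enumerate}[\rm(i)]
\item If $A$ is $r$-sparse, then it is a finite union of $b$-chains for some power $b$ of $r$. In particular, $\overline{\pi_i(A)}\subseteq\Q$ for every $i$.
\item If $A$ is not $r$-sparse, then $d_H(\overline{\pi_i(A)})>0$ for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $A\neq\emptyset$. Take an automaton whose language $L$ satisfies $\nu(L)=A$, with $L$ sparse if possible. There are two cases. We show that in the first $L$ is not sparse and the conclusion of (ii) holds, while in the second $L$ is sparse and the conclusion of (i) holds.

\emph{Case 1: some state has two loops of equal length with different labels $v_0,v_1$.}
Traversing each loop twice, we may assume $R:=r^{|v_0|}\ge4$. Let $u$ label a path from the initial state to this state. Every word $uv_{e_1}\cdots v_{e_n}$ with $e_j\in\{0,1\}$ is a prefix of a word of $L$, so $L$ is not sparse. Let $i$ be a coordinate in which $v_0$ and $v_1$ differ. Then $\overline{\pi_i(A)}$ contains all the points $\pi_i(\nu(uv_{e_1}v_{e_2}\cdots))$. These form the image, under a nonconstant affine map, of
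\[
X=\Big\{\sum\nolimits_{j\ge1}e_jR^{-j}:e_j\in\{0,1\}\Big\}.
\]
Two points of $X$ whose digits first differ at place $j$ are at least $R^{-j}/2$ apart. So $\sum e_jR^{-j}\mapsto\sum e_j2^{-j}$ is a H\"older map from $X$ onto $[0,1]$, and $d_H(X)>0$.

\emph{Case 2: at each state, the label of a loop is determined by its length.}
Let $\Lambda_q$ be the set of labels of loops at $q$, including the empty word, and put $\ell=|Q|!$. If $q$ has a nonempty loop, then it has one of length at most $|Q|$, and hence one of length $\ell$. Call its label $v_q$. If $u$ is the shortest word of $\Lambda_q$ with length in a given class modulo $\ell$, then the words of $\Lambda_q$ in that class are exactly those of $uv_q^*$. Moreover, every $w\in\Lambda_q$ satisfies $w^\ell=v_q^{|w|}$, and so is a prefix of $v_q^\omega$. Hence every infinite concatenation of nonempty loops at $q$ has label $v_q^\omega$.

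An accepting run consists of a finite path from the initial state $q_0$ to an accepting state, followed by infinitely many nonempty loops there. Cut the finite path at its last visit to $q_0$, follow one edge to a state $q_1$, cut at the last visit to $q_1$, and so on. The states $q_j$ are distinct. Thus $L$ is a finite union of sets $\Lambda_{q_0}\sigma_1\Lambda_{q_1}\cdots\sigma_m\Lambda_{q_m}v_{q_m}^\omega$ with $\sigma_j\in\Sigma$, and therefore a finite union of sets
\begin{equation}\label{eq:words}
\{u_0v_1^{n_1}u_1\cdots v_k^{n_k}u_kv^\omega:n_1,\ldots,n_k\in\N\},\qquad |v_1|=\cdots=|v_k|=|v|=\ell.
\end{equation}
Such a set has at most $(n+1)^k$ prefixes of length $n$, so $L$ is sparse.

Put $b=r^\ell$. Prefixing a fixed finite word acts on $\nu(w)$ by an affine map with rational coefficients, and
\[
\nu(v_j^{n}w)=\nu(v_j^\omega)+b^{-n}\big(\nu(w)-\nu(v_j^\omega)\big).
\]
Reading the word in \eqref{eq:words} from right to left, we find that it represents $c_0+\sum_jc_jb^{-(n_1+\cdots+n_j)}$ for fixed $c_j\in\Q^d$. So \eqref{eq:words} represents a $b$-chain.
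\end{proof}

\section{Powers of an integer, d-minimality and NIP}\label{sec:tame}

Fix an integer $b>1$. Put $\lambda(0)=0$, and for $x\ne0$ let $\lambda(x)$ be the element $p$ of $b^\Z$ with $p\le|x|<bp$. Let $\calS_b$ be the ordered $\Q$-vector space $\R$, expanded by the constant $1$ and the function $\lambda$. Every $b$-chain is $\emptyset$-definable in $\calS_b$.

In a model $M$ of the theory of $\calS_b$, let $P(M)$ be the set of nonzero values of $\lambda$. Then $bP(M)=P(M)$, and for $x\neq0$ the value $\lambda(x)$ is the unique $p\in P(M)$ with $p\le|x|<bp$. Also, for $n\in\N$,
\begin{equation}\label{eq:comp}
b^{-n}|y|\le|x|\le b^n|y|\quad\Longrightarrow\quad\lambda(x)\in\{b^j\lambda(y):|j|\le n\}.
\end{equation}
Call $x$ and $y$ \emph{comparable} if the left side holds for some $n$.

\begin{lem}\label{lem:qe}
The theory of $\calS_b$ eliminates quantifiers.
\end{lem}

\begin{proof}
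Let $M,N$ be as in the embedding test, and let $f:B\to N$ embed a proper substructure of $M$. By Zorn's lemma, it suffices to extend $f$ to a larger substructure. Choose $x\in M\setminus B$, with $x\in P(M)$ if possible, and put $B'=B+\Q x$.

If $P(M)\subseteq B$, then $B'$ is closed under $\lambda$. Let $y\in N$ realize the image under $f$ of the cut of $x$ over $B$.

Otherwise $x\in P(M)$, and by \eqref{eq:comp} it is comparable to no element of $B$. So each $a+qx\in B'$ is comparable to $a$ or to $x$. Hence $\lambda(B')\subseteq B\cup b^\Z x$, and again $B'$ is closed under $\lambda$. Every interval $(a,a')$ around $x$, with $0\le a\in B$ and $a'\in B\cup\{\infty\}$, meets $P(M)\cap B$: take $b\lambda(a)$ if $a>0$, and $\lambda(\min(a',1))/b$ if $a=0$. By saturation, the image of the cut of $x$ is therefore realized by some $y\in P(N)$.

In both cases $a+qx\mapsto f(a)+qy$ is an embedding of ordered vector spaces that sends $\lambda(B')\setminus\{0\}$ into $P(N)$. It preserves the inequalities $\lambda(z)\le|z|<b\lambda(z)$, so it commutes with $\lambda$.
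\end{proof}

Thus every formula is equivalent to a Boolean combination of inequalities $t>0$, where $t$ is a term.

\begin{prop}\label{prop:dmin}
The structure $\calS_b$ is d-minimal.
\end{prop}

\begin{proof}
Suppose that a function $t:\R\to\R$ is affine near $x$. Then $\lambda\circ t$ and the sign of $t$ are constant near $x$, unless $t$ has nonzero slope at $x$ and either $t(x)=0$ or $|t(x)|\in b^\Z$. Each of these two exceptions describes a discrete set of points $x$.

By induction, a term $t(x,y)$, viewed as a function of the single variable $x$, is therefore locally affine outside a union of finitely many discrete sets, whose number does not depend on $y$. So the truth value of a formula $\varphi(x;y)$ is locally constant outside such a union. If the set defined by $\varphi(x;y)$ has no interior, it is contained in that union.
\end{proof}

\begin{prop}\label{prop:nip}
For every formula $\varphi(x;y)$ of $\calS_b$, the function $\tau_\varphi$ is bounded by a polynomial. In particular, $\calS_b$ has NIP.
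\end{prop}

\begin{proof}
Polynomial bounds are preserved by Boolean combinations, so we may take $\varphi$ to be $t(x,y)>0$. We induct on the number of occurrences of $\lambda$ in $t$, allowing tuples $x,y$ of any length. If there are none, then $t=g(x)-h(y)$ with $g,h$ affine, and $\tau_\varphi(n)\le n+1$.

Otherwise, choose an innermost occurrence and write $t=t_0(x,y,\lambda(w))$, where $w=g(x)-h(y)$ with $g,h$ affine. With two new variables $u$ and $v$, let $\theta(x,u;y,v)$ be the formula
\[
\bigvee_{z\in\{u/b,\ u,\ bu,\ v/b,\ v,\ bv\}}\Big[\big(z\le|w|<bz\ \vee\ z=w=0\big)\ \wedge\ t_0(x,y,z)>0\Big].
\]
This is a Boolean combination of inequalities that each have fewer occurrences of $\lambda$, so $\tau_\theta$ is polynomially bounded. When $z\in b^\Z\cup\{0\}$, the condition in parentheses says exactly that $z=\lambda(w)$.

Let $|Y|=n\ge1$. Given $x$, choose $y_0\in Y$ minimizing $|g(x)-h(y_0)|$, and put
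\[
u=\lambda\big(g(x)-h(y_0)\big),\qquad v_y=\lambda\big(h(y_0)-h(y)\big)\quad(y\in Y).
\]
For $y\in Y$ we have $w=(g(x)-h(y_0))+(h(y_0)-h(y))$. By the choice of $y_0$, both summands have absolute value at most $2|w|$. One of them has absolute value at least $|w|/2$. So by \eqref{eq:comp}, $\lambda(w)$ is one of the six values of $z$, and
\[
\varphi(x;y)\iff\theta(x,u;y,v_y)\qquad\text{for all }y\in Y.
\]
The set $\{(y,v_y):y\in Y\}$ depends only on $y_0$, for which there are $n$ choices. Hence $\tau_\varphi(n)\le n\,\tau_\theta(n)$.
\end{proof}

\section{Cantor sets and the dichotomy}\label{sec:dich}

We now turn to sets that are not sparse.

\begin{thm}[Theorem \ref{B}]\label{thm:cantor}
Let $A\subseteq[0,1]^d$ be $r$-regular and let $K=\overline{\pi_i(A)}$. Then $K^{(k)}$ has no isolated points for some $k\in\N$. If $0<d_H(K)<1$, then $K^{(k)}$ is a Cantor set that is $\emptyset$-definable in $\calR_A$.
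\end{thm}

\begin{proof}
Fix an automaton for $A$. Let $K_q\subseteq[0,1]$ be the closure of the set of points $\pi_i(\nu(w))$, where $w$ is accepted when the automaton is started at $q$. Let $Q_{n,j}$ be the set of states reached from the initial state by a path of length $n$ whose label spells the integer $j$ in its $i$-th coordinate. This set is empty unless $0\le j<r^n$. Since closure commutes with finite unions,
\[
r^nK=\bigcup_{j\in\Z}\ \bigcup_{q\in Q_{n,j}}(j+K_q).
\]
So the \emph{window} $W_{n,j}=(r^nK-j)\cap(-1,1)$ is determined by the pair $(Q_{n,j-1},Q_{n,j})$. In particular, there are only finitely many distinct windows.

For each window $W$, there is at most one $k$ for which $W^{(k)}$ is a single point. Choose $k$ so that this happens for no window. Deleting isolated points commutes with rescaling, translation, and restriction to open sets, so
\[
W_{n,j}^{(k)}=(r^nK^{(k)}-j)\cap(-1,1).
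\]
An isolated point of $K^{(k)}$ would make this set a single point for suitable $n$ and $j$. Hence there is none.

The set $K^{(k)}$ is compact and $\emptyset$-definable in $\calR_A$, and $K\setminus K^{(k)}$ is countable. If $0<d_H(K)<1$, then $K$ is uncountable and has no interior. So $K^{(k)}$ is nonempty and has no interior.
\end{proof}

\begin{lem}\label{lem:tp2}
If $C\subseteq\R$ is a Cantor set, then $(\R,<,+,C)$ has TP$_2$.
\end{lem}

\begin{proof}
For $\delta>0$, let $E_\delta$ be the set of right endpoints of gaps of $C$ of length at least $\delta$, and put $E=\bigcup_\delta E_\delta$. Distinct points of $E_\delta$ are at least $\delta$ apart. Between any two points of $C$ there is a gap, and no point of $E$ is isolated in $C$. So $E$ is nonempty, and each of its points is a limit from the right of points of $E$.

The open sets $E_\delta+(s,t)$ form a definable family with parameters $\delta,s,t$. Fix $n$. We build an array from this family one row at a time, keeping the property that every intersection of one set from each row meets $E$.

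Let $U_1,\ldots,U_N$ be these intersections for the rows built so far; at the start there is only $\R$. Pick $e_k\in U_k\cap E$ for each $k$. Choose $\delta$ with all $e_k\in E_\delta$, and $t_0\in(0,\delta)$ with $(e_k,e_k+t_0)\subseteq U_k$ for all $k$. Then choose $t_0>t_1>\cdots>t_n>0$ in turn, so that $e_k+(t_j,t_{j-1})$ meets $E$ for all $k$. The next row is
\[
E_\delta+(t_1,t_0),\quad E_\delta+(t_2,t_1),\quad\ldots,\quad E_\delta+(t_n,t_{n-1}).
\]
These sets are pairwise disjoint because $t_0<\delta$, and each of them meets every $U_k\cap E$.
\end{proof}

\begin{cor}[Theorem \ref{C}]\label{cor:main}
Let $A\subseteq[0,1]^d$ be $r$-regular, with $d_H(\overline{\pi_i(A)})<1$ for every $i$. Conditions {\rm(1)--(5)} of Theorem \ref{C} all hold if $A$ is $r$-sparse, and all fail otherwise.
\end{cor}

\begin{proof}
Suppose that $A$ is $r$-sparse. Proposition \ref{prop:loops}(i) gives (2), and shows that $A$ is definable in some $\calS_b$. Propositions \ref{prop:dmin} and \ref{prop:nip} then give (3) and (4), and (4) implies (5).

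Suppose that $A$ is not $r$-sparse. By Proposition \ref{prop:loops}(ii), some $K=\overline{\pi_i(A)}$ has $0<d_H(K)<1$, so (2) fails. The definable set $K$ is uncountable and has no interior, so (3) fails. By Theorem \ref{thm:cantor} and Lemma \ref{lem:tp2}, condition (5) fails, and hence so does (4).
\end{proof}

\section{Recovering the powers from a sparse set}\label{sec:inter}

In this section we prove Theorem \ref{A}. Let $\rho>1$ be an integer that is not a perfect power, and let $b=\rho^e$ with $e\ge1$. Throughout the section, ``definable'' means $\emptyset$-definable. Lemma \ref{lem:stab} recasts an argument from \cite[\S3]{BBG23} in terms of a stabilizer. The final reduction to lines is in the spirit of Michaux and Villemaire \cite{MV96}; see \cite{Sch26} for related results on sparse subsets of $\N^d$.

\begin{lem}\label{lem:scale}
Let $X\subseteq\R^m\times\R^n$ be definable in $\calS_b$, where $m\ge0$. There is $\varepsilon>0$ such that
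\[
(p,x)\in X\iff(p,bx)\in X
\]
whenever $p\in(\rho^\Z)^m$ and $\max_j|x_j|\le\varepsilon\min(1,p_1,\ldots,p_m)$.
\end{lem}

\begin{proof}
The set $\rho^\Z$ is a finite union of rational multiples of $b^\Z$, so it is definable. If the lemma fails, then by compactness some elementary extension $M$ contains a counterexample $(p,x)$ with all $x_j$ in the convex subspace
\[
H=\{h\in M:N|h|<\min(1,p_1,\ldots,p_m)\text{ for all }N\in\N\}.
\]
By \eqref{eq:comp}, comparable elements of $P(M)$ are rational multiples of one another. So a nonzero element of the span of $P(M)\setminus H$ is a linear combination of pairwise incomparable elements of this set. It is comparable to the largest one that occurs, and hence lies outside $H$. We can therefore write $M=V\oplus H$ for a subspace $V\supseteq P(M)\setminus H$.

The linear bijection $v+h\mapsto v+bh$ preserves the order, since $H$ is convex. It also permutes $P(M)$ and fixes $1$ and each $p_j$. So it is an automorphism of $M$ taking $(p,x)$ to $(p,bx)$, a contradiction.
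\end{proof}

\begin{lem}\label{lem:stab}
Let $D\subseteq\Q_{>0}$ be infinite and definable in $\calS_b$, with only finitely many elements above any positive number. There is a divisor $j$ of $e$ such that $\rho^{-j\N}$ is definable in $\calR_D$, and such that $x\in D\iff\rho^{-j}x\in D$ for all small $x>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scale} with $m=0$, the set $D$ agrees near $0$ with $Fb^\Z$ for some finite nonempty $F\subseteq\Q_{>0}$. Let $G=\{x>0:xF\subseteq Fb^\Z\}$. Multiplication by an element of $G$ maps the finite set $Fb^\Z/b^\Z$ injectively into itself, and so permutes it. Thus $G$ is the stabilizer of $Fb^\Z$, a subgroup of $\Q_{>0}$ in which $b^\Z$ has finite index.

Since $\rho$ is not a perfect power, a positive rational with a positive power in $\rho^\Z$ lies in $\rho^\Z$. Hence $G=\rho^{j\Z}$ for some divisor $j$ of $e$. For small $x>0$, membership in $G$ is expressed by $\bigwedge_{f\in F}fx\in D$. Adding finitely many rational points defines $\rho^{-j\N}$.
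\end{proof}

\begin{thm}[Theorem \ref{A}]\label{thm:inter}
Let $r$ be a power of $\rho$, and let $A\subseteq[0,1]^d$ be infinite and $r$-sparse. There is $\ell\ge1$ such that $\rho^{-\ell\N}$ is definable in $\calR_A$ and $A$ is definable in $\calR_{\rho,\ell}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:loops}, $A$ is a finite union of $b$-chains for some $b=\rho^e$. Some $\overline{\pi_i(A)}$ is an infinite compact subset of $\Q$, and Lemma \ref{lem:stab} applies to the set of lengths of its gaps. So $\calR_A$ defines $\rho^{-j\N}$ for at least one divisor $j$ of $e$. Let $\ell$ be the least common multiple of all such $j$. Then $\calR_A$ defines $\rho^{-\ell\N}$, by intersection, and hence also $\rho^{-\N}$. A second application of Lemma \ref{lem:stab} gives:
\begin{equation}\label{eq:per}
\text{if $Z\subseteq\N$ and $\calR_A$ defines $\rho^{-Z}$, then $Z$ is eventually $\ell$-periodic.}
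\end{equation}

Fix one of the chains, with coefficients $c_0,\ldots,c_k$. For $n\in\N^k$, put $x_j=\rho^{-(n_1+\cdots+n_j)}$ and $\Phi(n)=c_0+\sum_jc_jx_j$, and let $S=\Phi^{-1}(A)$. The chain is contained in $\Phi(S)$, and $\Phi(S)\subseteq A$. So it suffices to define $\Phi(S)$ in $\calR_{\rho,\ell}$.

Increasing $n_i$ by $e$ fixes $x_1,\ldots,x_{i-1}$ and divides $x_i,\ldots,x_k$ by $b$. Apply Lemma \ref{lem:scale} to the relation $c_0+\sum_jc_jx_j\in A$, once for each $i$. We obtain a single $N$ such that, on every line parallel to the $i$-th axis, $S$ is $e$-periodic for $n_i\ge N$. On such a line, $\Phi$ is an affine function of $\rho^{-n_i}$ with rational coefficients. By \eqref{eq:per}, $S$ is eventually $\ell$-periodic there. Combining the two periods, $S$ is $\ell$-periodic on the line for all $n_i\ge N$.

It follows that $S$ is a finite union of products whose factors are singletons $\{t\}$ or progressions $t+\ell\N$. Substituting $n_j=t$ or $n_j=t+\ell n_j'$ shows that $\Phi$ maps each such product onto a $\rho^\ell$-chain. These chains are definable in $\calR_{\rho,\ell}$.
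\end{proof}

\begin{rmk}\label{rmk:sharp}
If $A$ is finite, then $\calR_A$ is o-minimal and defines no set $r^{-\ell\N}$ with $\ell\ge1$. Nor can $\rho$ be replaced by $r$. The set $A=2^{-\N}$ is $4$-sparse, but Lemma \ref{lem:scale} with $b=2$ and $m=0$ shows that $\calR_A$ defines no set $4^{-\ell\N}$ with $\ell\ge1$.
\end{rmk}

\begin{thebibliography}{ADHMS16}

\bibitem[AB11]{AB11}
B.~Adamczewski and J.~Bell, An analogue of Cobham's theorem for fractals. \emph{Trans. Amer. Math. Soc.} 363 (2011), 4421--4442.

\bibitem[AG26]{AG26}
P.~And\'ujar Guerrero, NTP$_2$ topological structures. arXiv:2604.24522, 2026.

\bibitem[ADHMS16]{ADHMS16}
M.~Aschenbrenner, A.~Dolich, D.~Haskell, D.~Macpherson and S.~Starchenko, Vapnik--Chervonenkis density in some theories without the independence property, I. \emph{Trans. Amer. Math. Soc.} 368 (2016), 5889--5949.

\bibitem[BBG23]{BBG23}
J.~Bell and A.~Block Gorman, Sparse regular subsets of the reals. arXiv:2311.11162, 2023.

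\bibitem[BM19]{BM19}
J.~Bell and R.~Moosa, $F$-sets and finite automata. \emph{J. Th\'eor. Nombres Bordeaux} 31 (2019), 101--130.

\bibitem[BGS23]{BGS23}
A.~Block Gorman and C.~Schulz, Fractal dimensions of $k$-automatic sets. \emph{J. Symb. Log.}, published online 2023.

\bibitem[CLR15]{CLR15}
\'E.~Charlier, J.~Leroy and M.~Rigo, An analogue of Cobham's theorem for graph directed iterated function systems. \emph{Adv. Math.} 280 (2015), 86--120.

\bibitem[DG17]{DG17}
A.~Dolich and J.~Goodrick, Strong theories of ordered Abelian groups. \emph{Fund. Math.} 236 (2017), 269--296.

\bibitem[vdD85]{vdD85}
L.~van den Dries, The field of reals with a predicate for the powers of two. \emph{Manuscripta Math.} 54 (1985), 187--195.

\bibitem[Fal03]{Fal03}
K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed. Wiley, 2003.

\bibitem[GH11]{GH11}
A.~G\"unayd{\i}n and P.~Hieronymi, Dependent pairs. \emph{J. Symb. Log.} 76 (2011), 377--390.

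\bibitem[HW18]{HW18}
P.~Hieronymi and E.~Walsberg, Interpreting the monadic second order theory of one successor in expansions of the real line. \emph{Israel J. Math.} 224 (2018), 39--55.

\bibitem[KRS05]{KRS05}
B.~Khoussainov, S.~Rubin and F.~Stephan, Automatic linear orders and trees. \emph{ACM Trans. Comput. Log.} 6 (2005), 675--700.

\bibitem[Mar02]{Mar02}
D.~Marker, \emph{Model Theory: An Introduction}. Grad. Texts in Math. 217, Springer, 2002.

\bibitem[MV96]{MV96}
C.~Michaux and R.~Villemaire, Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems. \emph{Ann. Pure Appl. Logic} 77 (1996), 251--277.

\bibitem[Mil05]{Mil05}
C.~Miller, Tameness in expansions of the real field. In \emph{Logic Colloquium '01}, Lect. Notes Log. 20, 281--316, 2005.

\bibitem[MT06]{MT06}
C.~Miller and J.~Tyne, Expansions of o-minimal structures by iteration sequences. \emph{Notre Dame J. Formal Logic} 47 (2006), 93--99.

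\bibitem[Sch26]{Sch26}
C.~Schulz, Sublinear Michaux--Villemaire over $(\N,+,k^\N)$. arXiv:2610.26409, 2026.

\bibitem[Sim15]{Sim15}
P.~Simon, \emph{A Guide to NIP Theories}. Lect. Notes Log. 44, Cambridge University Press, 2015.

\bibitem[SYZS92]{SYZS92}
A.~Szilard, S.~Yu, K.~Zhang and J.~Shallit, Characterizing regular languages with polynomial densities. In \emph{Mathematical Foundations of Computer Science 1992}, Lecture Notes in Comput. Sci. 629, 494--503, Springer, 1992.

\end{thebibliography}
\end{document}
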